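\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\sT}{{\mathbb T}}
\newcommand{\sZ}{{\mathbb Z}}

\begin{document}

\begin{center}
{\large\sc A SHORT PROOF OF ONE-SIDED INVERTIBILITY\\[1ex]
FOR TOEPLITZ PLUS HANKEL OPERATORS}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

{\footnotesize\textbf{Abstract.}
Didenko and Silbermann found sufficient conditions for a Fredholm
operator $T(a)+H(b)$ on $H^p$ to be one-sided invertible when $a$ and
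$b$ are piecewise continuous and $a(t)a(1/t)=b(t)b(1/t)$. We give an
elementary proof of their theorem, without block Toeplitz operators,
factorization or interpolation. The main step is a direct estimate
showing that the kernel of the operator lies in $H^s$ for some $s>p$.
The argument applies to bounded generating functions as well.}

\vspace{5mm}

\section{Introduction}

A Fredholm Toeplitz operator with a scalar generating function is
invertible from at least one side. Toeplitz plus Hankel operators
$T(a)+H(b)$ do not share this property, so one has to look for
conditions on $a$ and $b$ which restore it. The case $a=b$ was settled
by Basor and Ehrhardt \cite{BE2004}. Later work concentrated on the
wider class defined by
\begin{equation*}
a\wt a=b\wt b,\qquad \wt a(t):=a(1/t),
\end{equation*}
where the functions $c=ab^{-1}$ and $d=b\wt a^{-1}$ play the leading
role; see the survey \cite{DS2020}. The final theorem of Didenko and
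Silbermann \cite[Theorem 4.12]{DS} concerns piecewise continuous
functions in this class. It states that a Fredholm operator
$T(a)+H(b)$ on $H^p$ is right (left) invertible if the indices of
$T(c)$ and $T(d)$ on $H^s$ are non-negative (non-positive) for $s$
slightly larger than $p$. The delicate point is that $T(c)$ and $T(d)$
need not be Fredholm on $H^p$ itself.

The proof in \cite{DS} treats $T(a)+H(b)$ and $T(a)-H(b)$ together, by
means of a block Toeplitz operator on $H^s\times H^s$. It then returns
to $H^p$ with the help of Shneiberg's theorem on the stability of the
index in interpolation scales \cite{Sh} and a result on the coincidence
of kernels from \cite{GF}. The block operator is also the basis of the
description of kernels in \cite{DS2014} and of the inversion formulas
in \cite{DS2017}. A different route is taken in \cite{BE2013}, where
the defect numbers are computed from a symbol calculus for Toeplitz
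plus Hankel operators and antisymmetric factorizations of scalar
functions.

Here the theorem is derived from two short propositions. The first
says that $T(a)+H(b)$ is injective whenever $T(c)$ and $T(d)$ are. This
fact is implicit in \cite{DS}, and the substitution by which we prove
it occurs in \cite[Section 3]{DS2014}; we only detach it from the block
operator. The second says that the kernel of a Fredholm operator
$T(a)+H(b)$ on $H^p$ lies in a smaller space $H^s$. This could be
deduced from \cite{Sh,GF}, and our contribution is a direct proof: we
multiply an element of the kernel by a small power of an analytic
function with positive real part. Such powers are familiar from the
classical proofs of the theorems of Smirnov and Kolmogorov
\cite[Chapters 3 and 4]{Du}. Inserting a small power of a solution into
an estimate and absorbing the error is a known device for elliptic
equations, cf.\ \cite{IS}. The index and dimension formulas of
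\cite{DS} are neither used nor reproved.

\section{Hardy spaces and operators}

Throughout, $1<p,s<\infty$ and $1/p+1/q=1$. The unit circle $\sT$
carries normalized Lebesgue measure, and $f_n$ are the Fourier
coefficients of $f$. The Hardy space $H^p$ consists of all $f\in L^p$
with $f_n=0$ for $n<0$; its elements are also viewed as analytic
functions in the unit disc. Let $P:L^p\to H^p$ be the Riesz projection,
which is bounded, and put $Q:=I-P$ and $(Jf)(t):=t^{-1}f(t^{-1})$. Then
\begin{equation*}
J^2=I,\qquad JP=QJ,\qquad J(gf)=\wt g\,Jf .
\end{equation*}
In particular, $Pv=0$ if and only if $Jv\in H^p$. For
$a,b\in L^\infty$ and $f\in H^p$ one sets $T(a)f:=P(af)$ and
$H(b)f:=P(bJf)$. We always write
\begin{equation*}
A:=T(a)+H(b),\qquad\text{so that}\qquad Af=P(af+bJf).
\end{equation*}
The dual of $H^p$ is identified with $H^q$ through the bilinear form
$\int_\sT f\wt h$. In the basis $\{t^n\}_{n\ge0}$ the operator $A$ has
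the matrix $(a_{j-k}+b_{j+k+1})$, and transposing it gives
\begin{equation}\label{adj}
T(a)^*=T(\wt a),\qquad A^*=T(\wt a)+H(b).
\end{equation}

We need two standard facts. The first is the Coburn--Simonenko theorem
\cite[Chapter 2]{BS}: if $0\neq g\in L^\infty$, then $T(g)$ on $H^s$ is
injective or has dense range. Hence a Fredholm operator $T(g)$ is
injective if $\ind T(g)\le0$ and surjective if $\ind T(g)\ge0$. Here
the index is the dimension of the kernel minus the codimension of the
range.

The second is the usual a priori estimate. Put
$\|h\|_*:=\max_{|z|\le1/2}|h(z)|$. This is a norm on $H^p$, and
$\|h\|_*\le2\|h\|_p$. If $A$ is Fredholm on $H^p$, there is a constant
$C$ such that
\begin{equation}\label{apr}
\|h\|_p\le C\bigl(\|Ah\|_p+\|h\|_*\bigr),\qquad h\in H^p .
\end{equation}
Indeed, write $h=k+m$, where $k\in\ker A$ and $m$ lies in a fixed
closed complement of $\ker A$. The range of $A$ is closed, so
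$\|m\|_p\le C_1\|Ah\|_p$. The kernel is finite-dimensional, so
$\|k\|_p\le C_2\|k\|_*\le C_2(\|h\|_*+2\|m\|_p)$.

\begin{remark}\label{rinv}
It is well known that $a^{-1}\in L^\infty$ if $A$ is Fredholm
\cite[Proposition 2.2]{BE2013}. To see this, apply \eqref{apr} to
$h=t^nu$, where $u$ is a trigonometric polynomial, and let
$n\to\infty$. Since $\|h\|_*\to0$ and $\|P(t^{-n}bJu)\|_p\to0$, we get
$\|u\|_p\le C\|P\|\,\|au\|_p$, which extends to all $u\in L^p$.
\end{remark}

\section{A direct approach for bounded generating functions}

As in \cite{DS}, functions $a,b\in L^\infty$ with $a^{-1}\in L^\infty$
are said to form a matching pair if $a\wt a=b\wt b$. By
Remark~\ref{rinv}, the invertibility of $a$ is no restriction when $A$
is Fredholm. For a matching pair $b$ is invertible too, and the
subordinated pair $(c,d)$ is defined by
\begin{equation*}
c:=ab^{-1}=\wt b\,\wt a^{-1},\qquad d:=b\wt a^{-1}=a\wt b^{-1}.
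\end{equation*}

\begin{proposition}\label{pker}
Let $(a,b)$ be a matching pair. If $T(c)$ and $T(d)$ are injective on
$H^s$, then so is $A$.
\end{proposition}

\begin{proof}
For $f\in H^s$ put $v:=af+bJf$ and $u:=Jv=\wt bf+\wt aJf$. Since
$d\wt b=a$ and $d\wt a=b$, we have
\begin{equation}\label{key}
du=v=b\,(cf+Jf).
\end{equation}
Suppose that $Af=Pv=0$. Then $u\in H^s$ and $T(d)u=Pv=0$, so $u=0$. Now
\eqref{key} gives $cf=-Jf$. Hence $T(c)f=-PJf=0$, and $f=0$.
\end{proof}

The next proposition does not require the matching condition.

\begin{proposition}\label{preg}
If $a,b\in L^\infty$ and $A$ is Fredholm on $H^p$, then the kernel of
$A$ in $H^p$ is contained in $H^s$ for some $s>p$.
\end{proposition}

\begin{proof}
With $C$ from \eqref{apr}, fix $\ve>0$ such that
$\pi\ve C\|P\|\,\|a\|_\infty\le1/2$. Let $0\ne f\in\ker A$ and
$v:=af+bJf$, so that $Jv\in H^p$. For any $\vp\in H^\infty$ we have
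$J(\wt\vp v)=\vp Jv\in H^p$, that is, $P(\wt\vp v)=0$. Consequently,
\begin{equation}\label{comm}
A(\vp f)=P\bigl(a\vp f+b\wt\vp Jf\bigr)-P(\wt\vp v)
=P\bigl(a(\vp-\wt\vp)f\bigr).
\end{equation}

We choose $\vp$ large where $f$ is large, but almost real. Put
\begin{equation*}
w:=|f|+|\wt f|,\qquad G(z):=w_0+2\sum_{n\ge1}w_nz^n,\quad |z|<1 .
\end{equation*}
The real part of $G$ is the Poisson integral of $w$, so it is positive.
The coefficients $w_n$ are real, because $w$ is real and $\wt w=w$. For
$0<r<1$ let $\vp(t):=G(rt)^\ve$, with the principal branch of the
power. Then $\vp\in H^\infty$, $\wt\vp=\overline{\vp}$ and
$|\arg\vp|\le\pi\ve/2$, whence
\begin{equation*}
|\vp-\wt\vp|\le\pi\ve\,|\vp| .
\end{equation*}
By \eqref{apr}, \eqref{comm} and the choice of $\ve$,
\begin{equation*}
\|\vp f\|_p\le\tfrac12\|\vp f\|_p+C\|\vp f\|_* .
\end{equation*}
The norm $\|\vp f\|_p$ is finite since $\vp$ is bounded. Therefore
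\begin{equation*}
\|\vp f\|_p\le 2C\,\|f\|_*\max_{|z|\le1/2}|G(z)|^\ve ,
\end{equation*}
and the right-hand side does not depend on $r$. As $r\to1$,
\begin{equation*}
|\vp(t)|\ge(\re G(rt))^\ve\to w(t)^\ve\ge|f(t)|^\ve
\qquad\text{for almost all } t\in\sT .
\end{equation*}
Fatou's lemma yields $|f|^{1+\ve}\in L^p$. Thus $f\in H^s$ with
$s=p(1+\ve)$.
\end{proof}

\begin{theorem}\label{tgen}
Let $(a,b)\in L^\infty\times L^\infty$ be a matching pair, and let $A$
be Fredholm on $H^p$.
\begin{enumerate}
\item If $T(c)$ and $T(d)$ have dense range on $H^s$ for all $s<p$,
then $A$ is right invertible on $H^p$.
\item If $T(c)$ and $T(d)$ are injective on $H^s$ for all $s>p$, then
$A$ is left invertible on $H^p$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (ii), the kernel of $A$ lies in some $H^s$, $s>p$, by
Proposition~\ref{preg}, and so it is trivial by Proposition~\ref{pker}.
An injective Fredholm operator is left invertible.

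In case (i), consider the Fredholm operator $A^*=T(\wt a)+H(b)$ on
$H^q$. The pair $(\wt a,b)$ is matching, and its subordinated pair is
$(\wt ab^{-1},ba^{-1})=(\wt d,\wt c)$. By \eqref{adj} and the
hypothesis, $T(\wt d)$ and $T(\wt c)$ are injective on $H^{s}$ for all
$s>q$. By (ii), $A^*$ is injective. Hence $A$ is a surjective Fredholm
operator, and so it is right invertible.
\end{proof}

\begin{remark}
If $T(c)$ and $T(d)$ have left inverses $L_c$ and $L_d$ on $H^p$
itself, then \eqref{key} is all that is needed, and $A$ does not have
to be assumed Fredholm. Put $B:=T(\wt b)+H(\wt a)$. In \eqref{key} we
have $u=Bf+JAf$ and $v=Af+JBf$. Applying $P$ to $du=v$ and to
$cf+Jf=b^{-1}v$ gives
\begin{equation*}
T(d)B=(I-H(d))A,\qquad T(c)=T(b^{-1})A+H(b^{-1})B .
\end{equation*}
So $L_c\bigl(T(b^{-1})+H(b^{-1})L_d(I-H(d))\bigr)$ is a left inverse of
$A$; see \cite{DS2017} for formulas of this kind. Passing to adjoints
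gives right inverses, and replacing $b$ by $-b$ only changes the signs
of $c$ and $d$. This recovers Corollary~3.5 and Theorem~4.10(ii),(iii)
of \cite{DS}.
\end{remark}

\section{Piecewise continuous generating functions}

Let $PC$ be the algebra of functions in $L^\infty$ which have one-sided
limits at every point of $\sT$. We first recall why the limits in the
theorem of Didenko and Silbermann exist; this is the only use we make
of piecewise continuity. By the Gohberg--Krupnik criterion
\cite[Chapter 5]{BS}, for an invertible $g\in PC$ the operator $T(g)$
is Fredholm on $H^s$ if and only if
\begin{equation*}
\frac1{2\pi}\arg\frac{g(t-0)}{g(t+0)}\notin\frac1s+\sZ
\qquad\text{for all } t\in\sT .
\end{equation*}
Only finitely many of these quotients lie outside a given neighbourhood
of $1$, so $T(g)$ is Fredholm on $H^s$ for all $s\neq p$ close to $p$.
As $s$ grows, the kernel of $T(g)$ can only shrink and that of its
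adjoint can only grow, so the index does not increase. Therefore the
limits
\begin{equation*}
\kappa_\pm(g):=\lim_{s\to p\pm}\ind T(g)\big|_{H^s\to H^s}
\end{equation*}
are integers, they are attained for $s$ close to $p$, and
$\kappa_+(g)\le\kappa_-(g)$.

We can now prove \cite[Theorem 4.12]{DS}, with a small addition in
part~(i).

\begin{theorem}\label{tmain}
Suppose that $a,b\in PC$ satisfy $a\wt a=b\wt b$ and that $T(a)+H(b)$
is Fredholm on $H^p$, $1<p<\infty$. Let $(c,d)$ be the subordinated
pair.
\begin{enumerate}
\item If $\kappa_+(c)\ge0$ and $\kappa_+(d)\ge0$, then $T(a)+H(b)$ is
right invertible. It even suffices that $\kappa_-(c)\ge0$ and
$\kappa_-(d)\ge0$.
\item If $\kappa_+(c)\le0$ and $\kappa_+(d)\le0$, then $T(a)+H(b)$ is
left invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), either hypothesis gives $\kappa_-(c),\kappa_-(d)\ge0$. By
the Coburn--Simonenko theorem, $T(c)$ and $T(d)$ are surjective on
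$H^s$ for $s<p$ close to $p$. Their ranges then contain all
polynomials, so they are dense in $H^s$ for every $s<p$. In case (ii),
the same theorem shows that $T(c)$ and $T(d)$ are injective on $H^s$
for $s>p$ close to $p$, and hence for every $s>p$. In both cases
Theorem~\ref{tgen} applies.
\end{proof}

We finish with an example which explains the role of
Proposition~\ref{preg}. The index conditions in (ii) alone do not force
injectivity on $H^p$, so the Fredholm property has to enter the passage
from $H^s$ to $H^p$.

\begin{example}
Let $p=2$ and
\begin{equation*}
f(z):=\frac{(1-z)^{-1/2}}{1-\log(1-z)},\qquad
g:=-\frac{Jf}{f}=-\frac{\overline{t}\,\overline{f}}{f}.
\end{equation*}
Then $1/f\in H^\infty$ and $f\in H^2$, but $f\notin H^s$ for $s>2$. The
function $g$ is continuous except for a jump at $t=1$, and $g\wt g=1$.
Thus $(g,1)$ is a matching pair in $PC$ with subordinated pair $(g,g)$,
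and $A=T(g)$. If $h\in H^2$ and $T(g)h=0$, then
$gh=\overline{t}\,\overline{k}$ with $k\in H^2$. Hence
$h/f=-\overline{k/f}$ is both analytic and anti-analytic, so it is
constant. It follows that $T(g)$ is injective on $H^s$ for all $s>2$,
and $\kappa_+(g)\le0$. Nevertheless, $Af=-PJf=0$.
\end{example}

\end{document}
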